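\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Simpler Subquadratic Approximations for\\ Separating Two Points in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \defn{point-separation} problem, we must choose as few as possible of
$n$ planar objects so that their union disconnects two given points.
Lynch and Spalding-Jamieson gave subquadratic algorithms with guarantees
$\OPT+1$ and $(1+\eps)\OPT+1$ for disks, line segments and constant-complexity
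polylines, using two nested recursions and random sampling.

We give a simpler proof of their main theorems. One breadth-first search divides
the objects into layers, and we search for a solution in short windows of
consecutive layers. All of the resulting algorithms are deterministic.
They match the earlier running times, and save a logarithmic factor for disks.
We also give a new argument for the additive term $+1$, since the earlier
analysis uses an inequality that, once corrected, yields $+2$.
\end{abstract}

\section{Introduction}

A set of objects \defn{separates} two points of the plane if no path between the
points avoids the union of the objects. Given points $s,t$ and a set $\cC$ of
$n$ objects, the \defn{point-separation problem} is to find a smallest subset
separating $s$ and $t$. We write $\OPT$ for its size. The problem models the
choice of sensors that must detect every intruder, and it is a subroutine in
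approximating barrier resilience~\cite{KLSS}.

Work on this problem~\cite{GKV,CG,CM,KLSSX,SN} has led to exact algorithms that
solve a shortest-path problem from every object, and so take at least quadratic
time. Lynch and Spalding-Jamieson~\cite{LS} gave a conditional quadratic lower
bound for line segments, and turned to approximation. Their algorithms use divide
and conquer in the style of Reif~\cite{Reif}. Each dividing step runs a second
recursion, which builds a ``well-approximated path'', and the $\OPT+1$ algorithm
finds large solutions by sampling. For disks, they also adapt the internals of a
planar shortest-path algorithm to a covering space.

\subsection{Our Results}

We prove the three main theorems of~\cite[Section 5.1]{LS} without any of these
ingredients, and without using any lemma of that paper.
Table~\ref{tab:results} lists the bounds, and the statements are in
Section~\ref{sec:main}. Polylines always have constant complexity, include line
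segments as a special case, and may be filled or hollow. We work in the real
RAM, and $\lO$ hides polylogarithmic factors.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Object Type} & \textbf{Stated in \cite{LS}} & \textbf{This Paper (Deterministic)}\\
\hline
\multicolumn{3}{|c|}{\textbf{Guarantee:} $\OPT+1$ (Monte Carlo in \cite{LS})}\\
\hline
Disks & $O(n^{3/2}\log^2 n)$ & $O(n^{3/2}\log n)$\\
Polylines & $\lO(n^{11/6})$ & $\lO(n^{11/6})$\\
Rectilinear polylines & $O(n^{3/2}\log^2 n)$ & $O(n^{3/2}\log^2 n)$\\
\hline
\multicolumn{3}{|c|}{\textbf{Guarantee:} $(1+\eps)\OPT+1$}\\
\hline
Disks & $O(\eps^{-1}n\log^3 n)$ & $O(\eps^{-1}n\log^2 n)$\\
Polylines & $\lO(\eps^{-1}n^{4/3})$ & $\lO(\eps^{-1}n^{4/3})$\\
Rectilinear polylines & $O(\eps^{-1}n\log^3 n)$ & $O(\eps^{-1}n\log^3 n)$\\
\hline
\end{tabular}
\caption{Running times for approximate point-separation.}
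\label{tab:results}
\end{table}

The proof has two components.
\begin{itemize}
\item A \emph{probe} looks for a small separating set near one object. It is
essentially one graph search. We define it in Section~\ref{sec:reduction} and
implement it in Sections~\ref{sec:disks} and~\ref{sec:polylines}.
\item A solution must touch a certain shortest path that runs across the
breadth-first layers. If it occupies few layers, we find it by probing along this
path, each time in a window of nearby layers. If it occupies many layers, it
uses an object from a sparse layer. This is Section~\ref{sec:windows}. It
replaces Sections~3--5 of~\cite{LS}, and can be read directly after
Section~\ref{sec:reduction}.
\end{itemize}

\paragraph*{The additive term}
Let $F_c$ be the set of objects on a shortest separating closed walk through $c$.
The analysis in~\cite{LS} uses the claim, from its Section~2, that
$|F_d|\le|F_c|+r$ when $c$ and $d$ are at distance $r$. This can fail.
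Surround $s$ by a triangle of three segments, surround the triangle by a hexagon
of six segments, and put $t$ outside. Join the middle of a triangle side $c$ to
the middle of a hexagon side $d$ by one more segment. Then $r=2$ and $|F_c|=3$.
The walk from $d$ around the triangle has length $7$, so $F_d$ is the hexagon,
and $|F_d|=6$.

The valid bound on walk lengths has $2r$ in place of $r$, and leads to an
additive $+2$. If $+2$ is acceptable, a probe is just a shortest-path
computation. Most of Sections~\ref{sec:disks} and~\ref{sec:polylines} serves to
recover the last unit. Those arguments use the shapes of the objects, and we make
no claim about the intermediate proposition of~\cite{LS} for arbitrary objects
with a shortest-path oracle.

\paragraph*{Earlier techniques}
The description of solutions as cycles comes from~\cite{CG,KLSSX}. Spalding-Jamieson
and Naredla~\cite{SN} worked in a two-fold cover, cut it into planar parts, and
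applied biclique covers there. We do the same with a three-fold cover.
Finding a cycle as two tree paths and an edge follows~\cite{CG,CM}.
From~\cite{LS} we keep the ideas of rerouting $\overline{st}$ through a chain of
objects and of testing evenly spaced objects.

Searching from the vertices of a shortest path goes back to Itai and
Shiloach~\cite{IS}. Our windows are closest to, and can be seen as an adaptation
of, the edge-width algorithms of Cabello, Colin de Verdi\`ere and
Lazarus~\cite{CCL}. The choice of sparse layers is the device of Lipton and
Tarjan~\cite{LT} and Baker~\cite{Baker}. Comparing the length of a closed walk
with its winding number, as in Lemma~\ref{lem:unwind}, is familiar from flow--cut
theorems for non-interfering paths~\cite{MRSS,KO,Vass}. Looking for a cycle among
tight arcs is standard in negative-cycle detection~\cite{Goldberg}.

\section{Reduction to Shortest-Paths}
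\label{sec:reduction}

``Separating'' refers to $s$ and $t$ unless other points are named.
Let $G$ be the intersection graph of $\cC$.

\paragraph*{A simplifying assumption}
We first test, in $O(n)$ time, whether some object is separating on its own, for
instance because it contains $s$ or $t$. We may then assume that none is, so
$\OPT\ge2$. A path from $s$ now meets an object only if it meets its boundary.
We therefore treat all polylines as hollow.

\paragraph*{Rings}
For a closed curve $\gamma$ avoiding $s$ and $t$, let $w(\gamma)$ be its winding
number around $s$ minus its winding number around $t$. This is its signed number
of crossings with $\overline{st}$. We use three standard facts.
A curve with $w\ne0$ is separating. A simple closed curve has $|w|\le1$.
The union of a separating set contains a closed curve with $w=\pm1$, namely a
cycle of the plane graph formed by the boundaries of its objects.
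In particular, every closed curve inside one object has $w=0$.

A \defn{ring} $R$ of \defn{length} $L$ is a cyclic sequence of objects
$c_1,\dots,c_L$, with repetitions allowed, together with \defn{junctions}
$x_i\in c_i\cap c_{i+1}$. Joining $x_{i-1}$ to $x_i$ inside $c_i$, for every $i$,
gives a closed curve. Its winding number $w(R)$ does not depend on the paths
chosen. If $w(R)\ne0$, the objects of $R$ are separating. We call $R$
\defn{essential} if $w(R)\not\equiv0\pmod3$.

If $z\in c_a\cap c_b$ with $a<b$, we can \defn{split} $R$ into the rings
$R_1=(c_a,\dots,c_b)$ and $R_2=(c_b,\dots,c_L,c_1,\dots,c_a)$, each closed by the
junction $z$. Their lengths $L_1,L_2$ lie between $2$ and $L$, and
\begin{equation}\label{eq:split}
(L_1-2)+(L_2-2)=L-2,\qquad w(R_1)+w(R_2)=w(R).
\end{equation}

\begin{lemma}\label{lem:ring}
The objects of a minimum separating set $C$ form an essential ring of length $\OPT$.
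\end{lemma}
\begin{proof}
Some ring of objects from $C$ has $w=\pm1$. Take a shortest essential ring of
objects from $C$. If $c_a=c_b$ with $a<b$, split there and merge the two equal
entries in each part. Both parts are shorter and one is essential, a
contradiction. So the objects of the ring are distinct. They are separating, so
they are all of $C$.
\end{proof}

\paragraph*{The three-fold cover}
Slit three copies of $\mathbb{R}^2\setminus\{s,t\}$ along $\overline{st}$ and glue
them cyclically. Let $\tau$ be the shift from each copy to the next, oriented so
that a closed curve $\gamma$ lifts to a path from a point $x$ to
$\tau^{w(\gamma)}x$. Each object $c$ has three disjoint \defn{lifts} $c^0$,
$c^1=\tau c^0$ and $c^2=\tau c^1$. For a set $X$ of objects, let $\overline G[X]$
be the intersection graph of their lifts.

Walks from a lift $v$ to $\tau v$ correspond to rings with $w\equiv1\pmod3$, and
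reversing a ring negates $w$. Hence the distance $D_X(p)$ from $p^0$ to $p^1$ in
$\overline G[X]$ is the length of a shortest essential ring through $p$ in $X$.
Walking from $p$ to the ring of Lemma~\ref{lem:ring}, around it, and back gives
the following.

\begin{observation}\label{obs:near}
If a minimum separating set $C\subseteq X$ is within distance $r$ of $p$ in
$G[X]$, then $D_X(p)\le\OPT+2r$.
\end{observation}

The line through $s$ and $t$ bounds two closed half-planes. With $s,t$ removed,
each is simply connected and has three lifts. We call these six sets
\defn{sheets}. Cutting along the line divides a lifted object into $O(1)$
\defn{pieces}, each a segment or a clipped disk lying in one sheet. Two lifts
meet exactly when two of their pieces meet in a common sheet.

\subsection{Probes, Notation and Time Complexity}

A \defn{probe} takes a set $X\subseteq\cC$, an object $p\in X$ and points
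$q,q'\in p$. It returns a separating set or nothing. For every minimum separating
set $C$ of the whole instance with $C\subseteq X$, it must satisfy:
\begin{description}
\item[(P1)] If $C$ is within distance $r$ of $p$ in $G[X]$, it returns at most
$\OPT+2r$ objects.
\item[(P2)] If $C$ separates $q$ and $q'$, it returns at most $\OPT+1$ objects.
\end{description}
By Observation~\ref{obs:near}, a shortest essential ring through $p$ satisfies (P1).

\begin{proposition}\label{prop:probe}
For a set $X$ of $m$ objects, a probe, the components of $G[X]$, and a
breadth-first tree of $G[X]$ from a given root can be computed deterministically
in time $T(m)$. Here $T(m)$ is $O(m\log m)$ for disks, $\lO(m^{4/3})$ for
polylines, and $O(m\log^2m)$ for rectilinear polylines.
\end{proposition}

We take $T(m)/m$ to be non-decreasing. The next two sections prove the
proposition from the following planar facts.

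\begin{fact}\label{fact:disks}
For $m$ disks in the plane, $O(m\log m)$ time suffices to compute a breadth-first
tree of their intersection graph~\cite{BW,dBC}, its components, and the boundary
of their union~\cite{IIM}. This boundary has $O(m)$ arcs~\cite{KLPS}.
\end{fact}

A \defn{biclique cover} of a collection of sets is a family of pairs $(A,B)$ of
subcollections such that members $u,v$, possibly equal, intersect exactly when
$(u,v)\in A\times B$ for some pair. Its \defn{size} is $\sum(|A|+|B|)$.

\begin{fact}\label{fact:biclique}
A biclique cover of $m$ segments can be built deterministically in $\lO(m^{4/3})$
time and size, or in $O(m\log^2m)$ time and size if they are axis-aligned.
\end{fact}

This is standard range searching, and \cite{SN,LS} use the same tool.
Appendix~\ref{app:biclique} verifies the precise bounds.

\section{Probing Disks}
\label{sec:disks}

\begin{lemma}\label{lem:diskring}
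For a set $X$ of $m$ disks and $p\in X$, a shortest essential ring through $p$
can be found in $O(m\log m)$ time, if one exists.
\end{lemma}
\begin{proof}
Discard the disks outside the component of $p$. Compute a breadth-first tree of
$G[X]$ from $p$, with depths $d(\cdot)$. Number the lifts so that $c^0$ meets
$e^0$ whenever $e$ is the parent of $c$. Then
\[
D_X(p)=\min\{\,d(c)+1+d(e) : c^0\text{ meets }e^1\text{ or }e^2\,\}.
\]
Indeed, such a pair and its two tree paths form an essential ring. Conversely, a
path from $p^0$ to $p^1$ has an edge on which the superscript changes, and a shift
of that edge is such a pair. By symmetry we may assume $d(e)\in\{d(c),d(c)+1\}$.

For each depth $i$, each $i'\in\{i,i+1\}$ and each sheet, colour a disk $c$ of
depth $i$ red if $c^0$ has a piece in the sheet. Colour a disk $e$ of depth $i'$
blue if $e^1$ or $e^2$ has one. We must decide whether the red union meets the
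blue union within a half-plane. Build both unions and run a plane sweep that stops
at the first common point. Then scan for a red and a blue disk containing that
point. Each disk takes part in $O(1)$ tests, so the total time is $O(m\log m)$.
\end{proof}

The probe applies Lemma~\ref{lem:diskring} three times: to $p$ in $X$, to $q$ in
$X\cup\{q\}$, and to $q'$ in $X\cup\{q'\}$, treating $q$ and $q'$ as disks of
radius zero. An added point lies in a neighbouring disk of its ring, so we can
drop it without changing the union. We return the smallest of the resulting sets.
Property (P1) is immediate.

\begin{lemma}\label{lem:diskprobe}
This probe satisfies \emph{(P2)}.
\end{lemma}
\begin{proof}
Suppose a disk of $C$ contains $q$. By Observation~\ref{obs:near}, the ring found
through $q$ has length at most $\OPT+2$, and dropping $q$ leaves at most $\OPT+1$
disks. The same holds for $q'$.

Suppose two disks of $C$ share a point $z\in p$. Split the ring of
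Lemma~\ref{lem:ring} at $z$. One part is essential, has length at most $\OPT$, and
has $z$ as a junction. Inserting $p$ at this junction shows that
$D_X(p)\le\OPT+1$.

If neither case applies, the disks of $C$ avoid $q,q'$ and are pairwise disjoint
within $p$. Enlarge them slightly so that this remains true. Follow
$\overline{qq'}$, replacing the part inside each enlarged disk $c$ by an arc of
$\partial c\cap p$. This is possible because a circle meets a disk in a connected
set. The resulting path avoids the original disks, so $C$ does not separate $q$
and $q'$.
\end{proof}

Together with Fact~\ref{fact:disks}, this proves Proposition~\ref{prop:probe} for disks.

\section{Probing Polylines}
\label{sec:polylines}

Apply Fact~\ref{fact:biclique} to the pieces in each sheet, and replace each piece
by the lift it belongs to. This gives a biclique cover of the lifts, of size
$K=O(T(m))$, which projects to a biclique cover of $X$. For each pair $(A,B)$,
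create a \defn{hub} with arcs from $A$ and arcs to $B$. The resulting digraph has
size $O(K)$ and doubles all distances between the original vertices. So
components and breadth-first trees of $G[X]$ and $\overline G[X]$ take $O(K)$
time. It remains to achieve (P2).

The idea is that a ring which winds $k$ times, using $g$ objects per turn,
contains a solution of size $g+1$. Such a ring is easier to find than one that
closes after a single turn.

\begin{lemma}\label{lem:unwind}
Let $R$ be a ring in $X$ of length $L$, with $w(R)\ne0$, in which each polyline
occurs $O(1)$ times. A separating set of size at most $2+(L-2)/|w(R)|$ can be
found in $O(K)$ time.
\end{lemma}
\begin{proof}
Call a ring \defn{chordless} if only cyclically consecutive entries intersect.
Split $R$ repeatedly into chordless rings $R_i$ of lengths $L_i\ge2$. If two
consecutive entries of some $R_i$ form a separating set, return them.

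Otherwise, we claim that $|w(R_i)|\le1$. View the curve of $R_i$ as a closed walk
in the plane graph formed by its polylines. Among all choices of junctions and
paths with the same winding number, take one with the fewest edges. If it passes
twice through a vertex, the two passages belong to the same entry or to
consecutive entries. The loop between them lies in at most two consecutive
polylines, so it has $w=0$ and could be cut out. Thus the curve is simple or
trivial, which proves the claim.

By \eqref{eq:split}, $\sum_i w(R_i)=w(R)$ and $\sum_i(L_i-2)=L-2$. So at least
$|w(R)|$ of the $R_i$ have $w\neq0$, and the shortest of these has the required
size.

To do the splitting quickly, read $R$ in order onto a stack in which only
neighbouring entries intersect. The stack followed by the unread entries is the
ring that remains to be split. To read $c$, find the lowest stack entry $u$ that
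meets $c$, and scan from the top down to $u$. Whenever an entry $e$ below the top
meets $c$, split at $e$ and $c$, and pop the entries above $e$. The ring split off
is chordless. Then push $c$. The last entry of $R$ meets the first, so the final
remainder has length $2$.

The scans are paid for by the pops. To find $u$, record for each pair $(A,B)$ the
lowest stack entry in $A$, and take the lowest record over the pairs with
$c\in B$. A push, pop or query costs $O(1)$ per pair containing the polyline, so
the total time is $O(K)$.
\end{proof}

The probe starts with a breadth-first search of $\overline G[X]$ from $p^0$, giving
levels $\ell(\cdot)$. If it does not reach $p^1$, we return nothing. Otherwise we
have an essential ring of length $D_X(p)$, which we write as $g+2$. This ring
satisfies (P1). If $g\ge2$, we try to improve on it using the digraph $H$ on the
lifts with two kinds of arcs:
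\begin{itemize}
\item a \defn{step} $u\to v$ whenever $u$ meets $v$ and $\ell(v)=\ell(u)+1$;
\item a \defn{return} $\tau v\to v$ whenever $\ell(v)=1$ and $\ell(\tau v)=g+1$.
\end{itemize}
The steps are the two-arc paths between lifts in the shortest-path DAG of the hub
digraph. So depth-first search finds a simple directed cycle of $H$, if there is
one, in $O(K)$ time.

\begin{lemma}\label{lem:tight}
If $g\ge2$, a simple directed cycle of $H$ yields a separating set of size at most
$g+1$ in $O(K)$ time.
\end{lemma}
\begin{proof}
Steps increase the level, so the cycle has $k\ge1$ returns. They cut it into $k$
paths of $g$ steps each, where the $j$th path goes from $v_j$ to $\tau v_{j+1}$
(indices modulo $k$) and $\ell(v_j)=1$. A return joins two lifts of one polyline,
so the cycle projects to a ring $R$ of length $kg$. Each polyline occurs in $R$ at
most three times.

Adding $p^0$ and $p^1$ at the ends of the $j$th path gives a ring $R_j$ of length
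$g+2$ with $w(R_j)\equiv1\pmod3$. Use one point of $v_j\cap p^0$ to define the
junction with $p$ in both $R_{j-1}$ and $R_j$. Then the curves of the $R_j$ add up
to a curve of $R$ and a closed curve inside $p$. Hence $w(R)=\sum_j w(R_j)$.

If some $w(R_j)\ne1$, then $|w(R_j)|\ge2$, and Lemma~\ref{lem:unwind} applied to
$R_j$ gives size at most $2+g/2\le g+1$. Otherwise $w(R)=k$, and
Lemma~\ref{lem:unwind} applied to $R$ gives size at most $2+(kg-2)/k<g+2$.
\end{proof}

The probe returns the smaller of the sets it has found.

\begin{lemma}\label{lem:polyprobe}
This probe satisfies \emph{(P2)}.
\end{lemma}
\begin{proof}
Since $p$ connects $q$ to $q'$, some $c\in C$ meets $p$. So $g\le\OPT$ by
Observation~\ref{obs:near}. If $g<\OPT$, the first ring has length at most
$\OPT+1$. Suppose that $g=\OPT\ge2$. Let $v$ be a lift of $c$ that meets $p^0$.
The ring of Lemma~\ref{lem:ring}, suitably oriented, lifts to a walk of length $g$
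from $v$ to $\tau v$. Adding $p^0$ and $p^1$ gives a walk of length
$g+2=D_X(p)$, which must be a shortest path. Its edges are therefore steps, and
$\tau v\to v$ is a return. So $H$ has a directed cycle, and
Lemma~\ref{lem:tight} applies.
\end{proof}

This completes the proof of Proposition~\ref{prop:probe}.

\section{Layers and Windows}
\label{sec:windows}

A minimum separating set is connected in $G$ by Lemma~\ref{lem:ring}, and it meets
$\overline{st}$. We therefore treat each component of $G$ that meets
$\overline{st}$ separately, and output the smallest set that any probe returns.
As $T(m)/m$ is non-decreasing, we may assume that $G$ is connected.

Let $x$ and $y$ be the first and last points of $\overline{st}$ covered by an
object. Run a breadth-first search from an object $p_0$ containing $x$. Let $d(c)$
be the depth of $c$, and call the objects of a given depth a \defn{layer}. Let
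$p_0,\dots,p_h$ be the tree path to an object containing $y$, so that $d(p_i)=i$.
Put $q_0=x$ and $q_{h+1}=y$, and choose $q_i\in p_{i-1}\cap p_i$ for
$1\le i\le h$.

\begin{observation}\label{obs:cut}
Every separating set $C$ separates $q_i$ and $q_{i+1}$ for some $i$.
\end{observation}
\begin{proof}
Otherwise some path from $x$ to $y$ avoids $C$. No object meets $\overline{sx}$ or
$\overline{yt}$ except at $x$ or $y$, so this path extends to one from $s$ to $t$.
\end{proof}

For integers $b,\delta\ge1$, the procedure $\textsc{Scan}(b,\delta)$ probes
$(X_j,p_j,q_j,q_{j+1})$ for every multiple $j$ of $\delta$ in $[0,h]$, where $X_j$
is the \defn{window}
\[
X_j=\{c\in\cC : |d(c)-j|\le b+\delta\}.
\]

\begin{lemma}\label{lem:scan}
$\textsc{Scan}(b,\delta)$ takes $O((1+b/\delta)\,T(n))$ time. If a minimum
separating set $C$ occupies at most $b$ layers, it finds a separating set of size
at most $\OPT+2\delta$, and at most $\OPT+1$ when $\delta=1$.
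\end{lemma}
\begin{proof}
Each object lies in $O(1+b/\delta)$ of the windows used, which gives the time
bound. Take $i$ from Observation~\ref{obs:cut}. Some object of $C$ meets $p_i$, and
so has depth within $1$ of $i$. The layers occupied by $C$ are consecutive, so all
depths in $C$ are within $b$ of $i$. Let $j$ be the largest multiple of $\delta$
with $j\le i$. Then $X_j$ contains $C$ and $p_j,\dots,p_i$. Thus $C$ is within
distance $\delta$ of $p_j$ in $G[X_j]$, and (P1) applies. If $\delta=1$, then $j=i$
and (P2) applies.
\end{proof}

\begin{proposition}\label{prop:main}
There are deterministic algorithms that find a separating set
\begin{itemize}
\item of size at most $\OPT+1$ in $O(\sqrt n\cdot T(n))$ time, and
\item of size at most $(1+\eps)\OPT+1$ in $O(\eps^{-1}\log n\cdot T(n))$ time, for
any $0<\eps\le1$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a minimum separating set $C$.

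For the first algorithm, let $b=\lceil\sqrt n\,\rceil$ and run
$\textsc{Scan}(b,1)$. Then group the objects by depth modulo $b$. The smallest of
the $b$ groups has at most $\sqrt n$ objects. Probe each of them with $X=\cC$ and
arbitrary $q,q'$. If $C$ occupies at most $b$ layers, Lemma~\ref{lem:scan} applies.
Otherwise $C$ has an object in every group, and (P1) with $r=0$ gives an optimal
solution.

For the second algorithm, run $\textsc{Scan}(b,\delta)$ with
$\delta=\max\{1,\lfloor\eps b/4\rfloor\}$ for each power of two $b<2n$. We have
$b/\delta\le8/\eps$, which gives the time bound. Consider the run with
$\OPT\le b<2\,\OPT$. The set $C$ occupies at most $b$ layers. If $\delta=1$, the run
finds size at most $\OPT+1$. Otherwise it finds size at most
$\OPT+2\delta\le\OPT+\eps b/2\le(1+\eps)\OPT$.
\end{proof}

\subsection{Main Theorems}
\label{sec:main}

Substituting Proposition~\ref{prop:probe} into Proposition~\ref{prop:main} proves
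the following three theorems. In each, $0<\eps\le1$, the algorithms are
deterministic, and any polyline may include or exclude the regions it encloses.

\begin{theorem}
For point-separation among $n$ disks, a solution of size at most $\OPT+1$ can be
computed in $O(n^{3/2}\log n)$ time, and one of size at most $(1+\eps)\OPT+1$ in
$O(\eps^{-1}n\log^2n)$ time.
\end{theorem}

\begin{theorem}
For point-separation among $n$ constant-complexity polylines, a solution of size
at most $\OPT+1$ can be computed in $\lO(n^{11/6})$ time, and one of size at most
$(1+\eps)\OPT+1$ in $\lO(\eps^{-1}n^{4/3})$ time.
\end{theorem}

\begin{theorem}
For point-separation among $n$ constant-complexity rectilinear polylines, a
solution of size at most $\OPT+1$ can be computed in $O(n^{3/2}\log^2n)$ time, and
one of size at most $(1+\eps)\OPT+1$ in $O(\eps^{-1}n\log^3n)$ time.
\end{theorem}

\appendix
\section{Biclique Covers of Segments}
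\label{app:biclique}

Nothing here is new (see~\cite{Matousek,Chan}). We verify Fact~\ref{fact:biclique}
because the statements in~\cite{Chan} allow unspecified polylogarithmic or
$m^{\eps}$ factors.

\paragraph*{Axis-aligned segments}
Add every endpoint as a degenerate segment of both orientations, standing for its
segment. It then suffices to cover the pairs $I\times\{y\}$, $\{x\}\times J$ with
$x\in I$ and $y\in J$, and their reverses. Build balanced trees on the $x$- and
$y$-coordinates, so that an interval decomposes into $O(\log m)$ canonical nodes.
For nodes $u,v$ of the two trees, let $A$ contain the horizontal segments with $u$
canonical for $I$ and $y$ below $v$. Let $B$ contain the vertical segments with $x$
below $u$ and $v$ canonical for $J$. Each segment is in $O(\log^2m)$ sets, which we
assemble by radix sort.

\paragraph*{General segments}
Intersection of two segments is a union of $O(1)$ conjunctions, each of $O(1)$
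tests of a point derived from one segment against a half-plane derived from the
other. Let $\phi(a,b)=(ab)^{2/3}+a+b$. It suffices to cover a single test, between
$a$ points and $b$ half-planes, in time $\lO(\phi(a,b))$ and with
$\sum\phi(|A|,|B|)=\lO(\phi(a,b))$. The next test is then applied inside each pair.

For $1\le r\le2b$, Chazelle~\cite{Chazelle} constructs a hierarchy of cuttings
deterministically in $O(br)$ time. For a constant $\rho>1$, level
$j\le\lceil\log_\rho r\rceil$ has $O(\rho^{2j})$ cells, each crossed by at most
$b/\rho^j$ boundary lines and each with $O(1)$ children. Pair the points of each
cell with the half-planes that contain the cell and whose line crosses its parent.
By H\"older's inequality, each level contributes $O((ab)^{2/3}+a+br)$ to the sum.

If $b\le\sqrt a$, take $r=2b$. No line crosses a leaf, and we are done. The case
$a\le\sqrt b$ is dual. Otherwise take $r=a^{2/3}/b^{1/3}$, so that
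$br=(ab)^{2/3}$. Splitting the points of each leaf into groups leaves $O(r^2)$
subproblems, each with at most $b/r$ lines and at most $a/r^2=\sqrt{b/r}$ points.
The dual case handles each at cost $\lO(b/r)$, for a total of $\lO(br)$.

\end{document}
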